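\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Transition to Chaos with a Negative Lyapunov Exponent in Mappings with Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study piecewise linear mappings with discontinuities. In an explicit family with seven branches, an infinite cascade of put-out (border-collision) bifurcations of stable cycles ends in a mapping that is topologically mixing on the whole interval. Nevertheless, almost every orbit has a negative Lyapunov exponent and is equidistributed for a singular measure of full support. We also prove that every piecewise linear mapping with $N\ge2$ branches of nonzero slope has at most $2N-2$ physical measures.
\end{abstract}

\section{Introduction}

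Mappings of an interval are the simplest models in which the passage from regular to chaotic motion can be followed in detail. Period doubling \cite{F} and intermittency \cite{PM} are the classical scenarios. Chaos itself is recognised in two ways. Its topological signs are mixing, dense unstable cycles and sensitivity to initial conditions. Its statistical sign is a positive Lyapunov exponent, while a negative exponent is read as evidence of regular motion. For smooth mappings this reading is a theorem: an ergodic measure with negative exponent is carried by an attracting cycle. This is due to Przytycki \cite{P}, and it holds for all $C^1$ interval mappings \cite[Proposition A.1]{RL}.

Piecewise smooth mappings have bifurcations of their own, the border collisions \cite{NY,AGST}. Naydenov, Tur, Yanovsky and Yanovsky \cite{NTYY} studied them, under the name ``put-out'', in a symmetric family with one discontinuity. They described the sudden replacement of a stable cycle by chaos, and doubling cascades caused by put-outs. Identifying $x$ with $1-x$ turns their mapping into a continuous piecewise linear one. When the slopes are nonzero, such a mapping is never infinitely renormalizable \cite{MT}.

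The best known infinite sequence of collisions with nonzero slopes is period adding. Its limit is a Cantor attractor with wandering intervals, which is not chaotic \cite{K}. Strange attractors with negative exponent are known under quasiperiodic forcing \cite{GOPY}, and unbounded derivatives can leave the exponent undefined \cite{OV}. We know of no mixing piecewise linear mapping whose typical orbits have negative exponent.

A second question is how many regimes can coexist; their finiteness is part of the programme of Palis \cite{Pa}. Linear bounds are known for expanding mappings \cite{LY} and for injective piecewise contractions \cite{NP}. For general non-flat piecewise $C^2$ mappings, Brand\~ao, Palis and Pinheiro \cite{BPP} proved that there are finitely many non-periodic attractors. That result concerns limit sets. It does not bound the number of physical measures, since one limit set may carry many invariant measures.

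This paper addresses both points. Theorem \ref{T1} bounds the number of physical measures without assuming expansion, contraction or genericity. Theorem \ref{T2} gives a new scenario of transition, which ends in topological chaos with a negative exponent almost everywhere.

The proof of Theorem \ref{T1} combines Denjoy's distortion estimate with the method of first entry to a nice set \cite{M,SV}. The nested choice of parameters in Theorem \ref{T2} follows Hofbauer and Keller \cite{HK}. The idea of obtaining an ergodic measure from cycles that shadow one another comes from \cite{GIKN}. The new ingredient is a put-out bifurcation that can be repeated indefinitely without losing contraction.

\section{Mappings with discontinuities}

Let $I=[0,1]$ be divided by $N-1\ge1$ interior points, the \emph{joints}, into $N$ open \emph{laps}. We consider mappings $f:I\to I$ that are strictly monotone and absolutely continuous on each lap, with $\log|f'|$ of bounded variation there. The sum of these variations is denoted by $V$. A joint is a \emph{break} if $f$ is discontinuous at it, and a \emph{turning point} if $f$ is continuous and changes direction. Let $\tau$ be the number of turning points. We define $f(0)$ and $f(1)$ by continuity.

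Each joint $d$ has two \emph{germs} $d^-$ and $d^+$, whose images are the one-sided limits of $f$. A finite orbit segment is \emph{regular} if it meets no joint, except possibly at its last point and, when it starts from a germ, at its first point. Its \emph{slope} is the derivative of the corresponding iterate.

Outside a countable set, every point has an \emph{itinerary}, the sequence of laps it visits. A measurable set $S$ of such points is \emph{symbolic} if membership depends only on the itinerary. It is \emph{invariant} if $x\in S\Leftrightarrow f(x)\in S$. We write $|S|$ for Lebesgue measure. A probability measure $\mu$ is \emph{physical} if
\begin{equation}\label{basin}
\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}\longrightarrow\mu
\end{equation}
weakly for all $x$ in a set of positive Lebesgue measure.

\begin{theorem}\label{T1}
(a) Let $f$ be linear with nonzero slope on each lap. Up to a null set, $I$ is the union of at most $2N-2-\tau$ invariant symbolic sets, none of which splits into two such sets of positive measure. The mapping has at most $2N-2-\tau$ physical measures.

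(b) Let the branches of $f$ be $C^2$ on the closed laps, with nonvanishing derivative. Then the same decomposition holds for the set of points whose itinerary is not eventually periodic. At most $2N-2-\tau$ physical measures have infinite support.
\end{theorem}

A mapping that contracts every lap into itself has $N$ physical measures. So the linear order of the bound is correct, and the bound is attained for $N=2$.

The new scenario occurs in the following family. There are seven laps, with slopes
\[
10,\quad -10,\quad 10,\quad \tfrac1{10},\quad -\tfrac1{10},\quad 10,\quad -10,
\]
separated by the joints $\frac1{10}<\frac15<c_0<t_0<c_1<t_1$. We require that $f(0)=0$ and that $f$ be continuous except at $c_0$ and $c_1$. The parameters are
\[
v=(a_0,b_0,h_0,a_1,b_1,h_1),\qquad a_i=f(c_i^-),\quad b_i=f(c_i^+),\quad h_i=f(t_i).
\]
They determine the joints:
\begin{align*}
c_0&=\tfrac15+\tfrac1{10}a_0, & t_0&=c_0+10(h_0-b_0),\\
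c_1&=t_0+10(h_0-a_1), & t_1&=c_1+\tfrac1{10}(h_1-b_1).
\end{align*}
We work in a small neighbourhood of
\[
v_0=\left(\tfrac2{11},\tfrac{12}{55},\tfrac{19}{80},\tfrac2{11},\tfrac1{55},\tfrac2{11}\right).
\]
At this parameter $c_0=\frac{12}{55}$, $t_0=\frac{181}{440}$, $c_1=\frac{213}{220}$, $t_1=\frac{1083}{1100}$ and $f(1)=\frac3{110}$.

\begin{theorem}\label{T2}
For every $\delta>0$ there are uncountably many parameters within $\delta$ of $v_0$ for which $f$ has the following properties.
\begin{itemize}
\item[(i)] Every open interval contains a subinterval that some iterate maps affinely onto $(0,1)$.
\item[(ii)] There is an ergodic invariant probability measure $\mu$ such that \eqref{basin} holds for Lebesgue almost every $x$. It is non-atomic and singular, and its support is $I$.
\item[(iii)] For Lebesgue almost every $x$,
\[
\lim_{n\to\infty}\frac1n\log|(f^n)'(x)|=\int\log|f'|\,d\mu<-\log10+\delta .
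\]
\end{itemize}
\end{theorem}

By (i), the mapping is topologically mixing and sensitive to initial conditions. Its repelling cycles are dense, and it has no stable cycle and no wandering interval. By (ii), almost every orbit is dense. Yet the exponent is almost as negative as the slopes allow.

\section{Structure of attractors}

The \emph{cylinder} $Z_n(x)$ is the open interval of points that share the first $n$ symbols of the itinerary of $x$. For a germ $e$, let $Z_n(e)$ be the cylinder adjacent to it. Put $U_r=\bigcup_e Z_r(e)$, where $e$ runs over the $2N-2$ germs. Let $R$ be the set of points that visit every $U_r$ infinitely often. It is invariant and symbolic, and it contains every point whose orbit accumulates on a joint.

\begin{lemma}\label{L1}
If $S\subset R$ is invariant and symbolic and $|S|>0$, then
\[
\max_e\frac{|S\cap Z_r(e)|}{|Z_r(e)|}\to1\qquad(r\to\infty).
\]
\end{lemma}

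\begin{proof}
For almost every $x\in S$, the proportion of $S$ in $Z_n(x)$ tends to $1$. If the cylinders shrink to a point, this is the Lebesgue density theorem. Otherwise they decrease to an interval contained in $S$.

Suppose first that, for one such $x$, long cylinders have neither $0$ nor $1$ as an endpoint. Take $r$ large. Let $m\ge0$ be the first time at which $f^m(x)\in U_r$, say $f^m(x)\in Z_r(e)$, and put $Z=Z_{m+r}(x)$.

We claim that $f^m(Z)=Z_r(e)$. If not, the limit of $f^m$ at some endpoint of $Z$ lies inside $Z_r(e)$. That endpoint must hit a joint at a time $i<m$, since otherwise it would belong to $Z$. Then $f^i(Z)$ is adjacent to a joint and its points share their first $r$ symbols. Hence $f^i(x)\in U_r$, contrary to the choice of $m$.

Next, the intervals $Z,f(Z),\dots,f^m(Z)$ are disjoint. Indeed, suppose $f^i(Z)$ meets $f^j(Z)$ with $i<j\le m$. Then $f^{i+m-j}(Z)$ meets $Z_r(e)$ and so lies in it, again contradicting the choice of $m$.

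The distortion of $f^m$ on $Z$ is therefore at most $\exp V$. By invariance,
\[
\frac{|Z_r(e)\setminus S|}{|Z_r(e)|}\le \exp(V)\,\frac{|Z\setminus S|}{|Z|}\to0 .
\]

In the remaining case, almost every point of $S$ has the itinerary of $0^+$ or of $1^-$. Take $x\in S$ all of whose iterates have this property. Since $x\in R$ and only two itineraries occur along its orbit, some iterate of $x$ has the itinerary of a germ $e$. Then $Z_r(e)$ decreases to a nondegenerate interval contained in $S$.
\end{proof}

\begin{lemma}\label{L2}
If $f$ is linear on each lap, then $|R|=1$.
\end{lemma}

\begin{proof}
It suffices to show that the set $Y$ of points that never enter a given $U_r$ is null. Choose $\rho>0$ so that $U_r$ contains the punctured $\rho$-neighbourhood of every joint. Let $x\in Y$.

Suppose $|(f^n)'(x)|\le K$ for all $n$. Every point with the itinerary of $x$ lies in $Y$, and so shares this itinerary with all points at distance less than $\rho/K$. Then all of $(0,1)$ has one itinerary, which is impossible since $N\ge2$.

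Thus the derivatives are unbounded and $|Z_n(x)|\to0$. For large $n$, the left endpoint $u$ of $Z_n(x)$ hits a joint at some time $i<n$. The iterate $f^i$ maps $(u,x)$ affinely onto an interval that ends at this joint and has length between $\rho$ and $1$. So at least the fraction $\rho$ of $(u,x)$ lies outside $Y$. No point of $Y$ is a density point, and $|Y|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take finitely many disjoint invariant symbolic subsets of $R$ of positive measure. By Lemma \ref{L1}, for large $r$ each of them almost fills some $Z_r(e)$. Two of them cannot use the same germ.

Nor can they use the two germs of a turning point $t$. The intervals $f(Z_r(t^\pm))$ are the intersections of one cylinder with the images of the two adjacent laps. They lie on the same side of their common endpoint $f(t)$, and their lengths are comparable uniformly in $r$. Disjoint sets cannot almost fill both.

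Hence there are at most $2N-2-\tau$ sets. A partition of $R$ into the largest possible number of them has indecomposable elements.

In case (a), $|R|=1$ by Lemma \ref{L2}. In case (b) we use Ma\~n\'e's theorem in the form given in \cite[\S1.1]{BPP}: for a non-flat piecewise $C^2$ mapping, almost every orbit accumulates on a joint, or is eventually periodic, or tends to a (possibly one-sided) attracting cycle. It follows that almost every point whose itinerary is not eventually periodic lies in $R$. This proves the two decompositions.

It remains to count physical measures. Let $x,y$ share an itinerary that is not eventually periodic. The intervals $f^n([x,y])$ are then disjoint, so their lengths tend to zero. On such points property \eqref{basin} is therefore symbolic and invariant, and each indecomposable set yields at most one physical measure.

Any other indecomposable set consists of points whose itineraries end with one periodic word, of length $p$ say. The iterate $f^p$ is a monotone self-map of the interval of points with this periodic itinerary, so the orbits tend to finite sets. This proves (b). In case (a) the self-map is affine. If it contracts, it gives one physical measure. If its slope is $\pm1$, all points of the interval are periodic and it gives none.
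\end{proof}

\section{Cycles on a break}

From now on $f$ belongs to the seven-lap family. Along a regular segment an iterate is locally an affine function of $(x,v)$, and its slope is a power of $10$ up to sign.

The second lap is mapped onto $(0,1)$ and contains the fixed point $q=\frac2{11}$. The points
\begin{equation}\label{qm}
q_m=q+(-10)^{-m}\left(\tfrac1{55}-q\right),\qquad m\ge0,
\end{equation}
reach $q$ by regular segments and accumulate on it from both sides. Call an open interval \emph{spreading} if one of its points reaches $q$ by a regular segment. Such an interval contains a subinterval that is mapped regularly and affinely onto $(0,1)$. The property survives small changes of $v$.

Suppose a regular segment leads from a germ to a target that depends affinely on $v$. For nearby parameters, the difference between the end of the segment and the target is an affine function of $v$. We call it the \emph{misfit}.

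Let $(c,t,c',t')$ stand for either $(c_0,t_0,c_1,t_1)$ or $(c_1,t_1,c_0,t_0)$. A parameter is a \emph{collision at $c$} if the following hold.
\begin{itemize}
\item[(C1)] A regular segment of length $p$ and slope $\theta\in(0,1)$ leads from $c^+$ to $c$. Thus $f^p(c+x)=c+\theta x$, along regular segments, on some interval $(c,c+z)$. We call this interval the \emph{trap}.
\item[(C2)] Regular segments lead from $t$ and from $1$ to points $c+w$ and $c+x_1$ of the trap, and $x_1/w$ is not an integer power of $\theta$.
\item[(C3)] Regular segments lead from each of $c^-$, $c'^-$, $c'^+$ and $t'$ to $q$.
\item[(C4)] The six misfits of $c^\pm,t,c'^\pm,t'$ are affine coordinates on the parameter space.
\end{itemize}
A collision lies on a put-out boundary. A small positive misfit of $c^+$ gives an ordinary stable cycle of period $p$, and a negative one destroys it.

Prolonging the segment of $t$ once around the cycle replaces $w$ by $\theta w$ and preserves (C4). So $w$ may be taken as small as we wish.

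The parameter $v_0$ is a collision at $c_0$, with $p=1$, $\theta=\frac1{10}$, $w=\frac{17}{880}$ and $x_1=f^2(1)-c_0=\frac3{55}$. Its misfits are $b_0-c_0$, $h_0-c_0-w$, $a_0-q$, $a_1-q$, $10b_1-q$ and $h_1-q$.

\begin{lemma}\label{L3}
At a collision, almost every orbit enters the trap.
\end{lemma}

\begin{proof}
Let $S$ be the set of points whose itinerary does not end with that of $c^+$. It is invariant and symbolic, and all other points enter the trap.

The germs $c^+$, $t^\pm$ and $(\frac1{10})^\pm$ have one-sided neighbourhoods that are carried into the trap. Their cylinders decrease to nondegenerate intervals disjoint from $S$.

Every other germ $e$ lands on the fixed point $0$ or $q$. For large $r$, the iterate $f^r$ maps $Z_r(e)$ affinely onto $(0,1)$, $(0,q)$ or $(q,1)$. Each of these three intervals contains a preimage of the trap.

So the proportion of $S$ in every $Z_r(e)$ stays away from $1$. Lemmas \ref{L1} and \ref{L2} give $|S|=0$.
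\end{proof}

When an orbit is in the trap, its distances from $c$ at successive returns form a geometric progression with ratio $\theta$. Continue this progression in both directions. Unless it contains $w$, exactly one of its terms $\xi$ lies in $(\theta w,w)$. We then define the \emph{phase} of the initial point by
\[
\varphi=\frac{w-\xi}{(1-\theta)w}\in(0,1).
\]
The phase does not change when $w$ is replaced by $\theta w$. By Lemma \ref{L3} it is defined on an open set of full measure.

A nondegenerate compact interval $M$ in this open set is called \emph{marked}. No point of $M$ ever hits a joint. So, for small $w$, one iterate carries $M$ affinely into $(c+\theta w,c+w)$. The \emph{width} of $M$ is $|\varphi(M)|\in(0,1)$.

A segment that ends at $q$ can be redirected to any target.

\begin{lemma}\label{L4}
Suppose the misfits of six regular segments vanish at $v$ and are coordinates, and one of the segments ends at $q$. Let a regular segment, possibly of length zero, lead from $x_0\in(0,1)$ to a target that depends affinely on the parameter.

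After an arbitrarily small change of $v$, the segment that ended at $q$ can be prolonged to this target. It passes arbitrarily close to $x_0$, and its slope has a prescribed sign. The other five misfits remain zero, and the six misfits are again coordinates.
\end{lemma}

\begin{proof}
Let $y$ be the misfit of the segment that ends at $q$. Continue $x_0$ as a preimage $x_0(v)$ of the target. Prolong the segment by $m$ steps in the second lap, and then along the segment of $x_0$. The new misfit is a nonzero multiple of
\[
y-(-10)^{-m}\bigl(x_0(v)-q\bigr).
\]
This affine function tends to $y$ as $m\to\infty$. So for large $m$ the six functions are coordinates, and their common zero tends to $v$. At that zero the $m$ added points are successive preimages of $x_0(v)$ in the second lap, so the segment is regular. The parity of $m$ fixes the sign.
\end{proof}

\section{Put-out bifurcation}\label{step}

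We now pass from a collision $v$ at $c$ to an arbitrarily close collision $v'$ at $c'$. When the cycle is put out, orbits follow its ghost for a long time and leave through a tiny interval to the left of $c$. We fold this interval in half at $t'$ and lay it across $c'$, so that only its ends fall to the left of $c'$. The ends are sent towards $q$, which makes their germs available again. The rest returns to the ghost and closes a new stable cycle.

Fix a finite union $X$ of disjoint marked intervals, and a marked interval $M\subset X$. Take $w$ so small that $2w<z$ and that each interval of $X$, as well as the point $1$, is carried regularly into $(c+\theta w,c+w)$. Let $m_0$ bound the lengths of these segments. Write $c+\xi(x)$ for the end of the segment that starts at $x\in X\cup\{1\}$. All perturbations below are small enough to preserve these segments and inclusions.

\medskip\noindent\emph{First step.} By Lemma \ref{L4}, redirect $c^-$ to $t'$, and then $t'$ to $c'$. Choose the signs so that, for small $x>0$, the segments of $c^-$, $t'$ and $c'^-$ act by
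\[
c-x\mapsto t'+\alpha x,\qquad t'\pm x\mapsto c'-\beta x,\qquad c'-x\mapsto q+\sigma x,
\]
with $\alpha,\beta>0$. The same $\beta$ serves for both sides of $t'$, because the slopes of $f$ there are opposite.

\medskip\noindent\emph{Second step.} Choose $0<\eta<w/4$ such that $q+\sigma\alpha\beta\eta$ is one of the points \eqref{qm}. Arbitrarily small values are available. Put
\[
\ell=(1-\theta)(w+0.99\,\eta),\qquad \kappa=\frac\eta\ell,\qquad w^*=w-0.01\,\eta,\qquad \psi(\xi)=\frac1{1-\theta}-\frac\xi\ell .
\]
Then
\begin{equation}\label{psi}
\psi(w)=0.99\,\kappa,\qquad \psi(w^*)=\kappa .
\end{equation}
As $\eta\to0$, the number $\psi(\xi)$ tends strictly monotonically to $(w-\xi)/((1-\theta)w)$. We can therefore take $\eta$ so that
\begin{equation}\label{open}
\kappa<\psi(\xi(x))<1-\kappa\ \text{ on }X\cup\{1\},\qquad
\psi(\xi(x))\ne\tfrac12\ \text{ on }\partial M\cup\{1\}.
\end{equation}

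\medskip\noindent\emph{Third step.} Redirect $c'^+$ to $c+w^*$ with a negative slope $-\gamma$, by a perturbation that preserves \eqref{open}. Near the resulting parameter $v^*$ the misfits $y_1,\dots,y_6$ are coordinates, and we have regular branches of iterates
\begin{equation}\label{branches}
\begin{aligned}
L&:\ c+x\mapsto c+y_1+\theta x, &\quad T&:\ t\mapsto c+w+y_2,\\
A&:\ c-x\mapsto t'+y_3+\alpha x, & F&:\ t'\pm x\mapsto c'+y_4-\beta x,\\
B&:\ c'+x\mapsto c+w^*+y_5-\gamma x, & Q&:\ c'-x\mapsto q+y_6+\sigma x .
\end{aligned}
\end{equation}
The first holds for $0<x\le2w$ and the others for small $x>0$, uniformly for small $y$.

\medskip\noindent\emph{Fourth step.} Take a large even integer $k$. Put $\varepsilon=\theta^k\ell$ and $W=\alpha\beta\varepsilon$, and define $v'$ by
\begin{gather*}
y_1=-\varepsilon,\qquad y_2=y_5=-\frac{\varepsilon}{1-\theta},\qquad y_3=-\frac{\alpha\varepsilon}2,\\
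y_4=W\left(\tfrac12-\kappa\right),\qquad y_6=0 .
\end{gather*}
Different values of $k$ give different parameters, and $v'\to v^*$ as $k\to\infty$.

\begin{lemma}\label{L5}
For large even $k$, the parameter $v'$ is a collision at $c'$.
\end{lemma}

\begin{proof}
The affine map $L$ has its fixed point at $c-\varepsilon/(1-\theta)$. Hence
\begin{equation}\label{ghost}
L^k\left(c-\frac\varepsilon{1-\theta}+\xi\right)=c-\varepsilon\,\psi(\xi).
\end{equation}
If $0<\psi(\xi)<1$, the point after $k-1$ turns is $c+\varepsilon(1-\psi)/\theta>c$, and the earlier ones lie further to the right. So \eqref{ghost} then describes a true regular orbit. By \eqref{branches}, for $0\le\psi\le1$,
\begin{equation}\label{fold}
FA(c-\varepsilon\psi)=c'+W\bigl(\min(\psi,1-\psi)-\kappa\bigr).
\end{equation}
This segment is regular unless $\psi=\frac12$, in which case it passes through $t'$.

(C1) The branch $B$ sends $c'+x$ to the point with $\xi=w^*-\gamma x$ in \eqref{ghost}. By \eqref{psi} it has $\psi=\kappa+\gamma x/\ell$. Therefore
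\[
FAL^kB(c'+x)=c'+\theta'x,\qquad \theta'=\alpha\beta\gamma\,\theta^k .
\]
This holds on an interval $0<x<z'$ independent of $k$, and $\theta'\to0$.

(C2) The branch $F$ sends $t'$ to $c'+w'$, where $w'=W(\frac12-\kappa)<z'$. A point $x\in X\cup\{1\}$ leaves the ghost with
\[
\psi_x=\psi\left(\xi(x)+\frac{\varepsilon}{1-\theta}\right).
\]
For large $k$ these numbers satisfy the inequalities in \eqref{open}. The point then arrives at $c'+s_xw'$, where
\begin{equation}\label{sx}
s_x=1-\frac{|1-2\psi_x|}{1-2\kappa}.
\end{equation}
The numbers $s_x$ are bounded away from $0$ as $k\to\infty$, and $s_1<1$. So $\theta'<s_1<1$ for large $k$.

(C3) The germ $c'^-$ is sent to $q$ by $Q$. In \eqref{fold}, the germ $c^-$ corresponds to $\psi=0$, and $L(c^+)=c-\varepsilon$ corresponds to $\psi=1$. Both are sent to $c'-W\kappa$, and then by $Q$ to $q+\theta^k\sigma\alpha\beta\eta$. By \eqref{psi}, the composition $QFAL^kT$ sends $t$ to $q+\theta^k\sigma\alpha\beta\eta/100$. Since $k$ is even, $\theta^k$ is a negative power of $100$. Both end points are thus among the points \eqref{qm}, and they reach $q$ regularly.

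(C4) List the new misfits in the order $c'^-,t',c^-,c^+,t,c'^+$, and the old ones in the order $y_6,y_4,y_3,y_1,y_2,y_5$. Each new misfit contains the corresponding old one with a nonzero coefficient, and otherwise only earlier ones. The change of coordinates is triangular and invertible.
\end{proof}

\section{Stability of time averages}

To follow the exponent together with the position, we use the space $\Omega=I\times\{\pm\log10\}$. The distance between two of its points is $|x-x'|$, plus $1$ if their second coordinates differ. Let $\dist$ be the Kantorovich distance between probability measures on $\Omega$, and put
\[
E_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{(f^i(x),\,\log|f'(f^i(x))|)} .
\]
The \emph{cycle measure} of a collision is $\nu=E_p(c^+)$.

\begin{lemma}\label{L6}
Given a collision $v$, a set $X$ as above and $\delta>0$, there is $n_*$ with the following property. If the perturbations in Section \ref{step} are small enough and $k$ is large enough, then at the parameter $v'$:
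\begin{itemize}
\item[(a)] $\dist(E_n(x),\nu)<\delta$ for all $n\ge n_*$ and all but finitely many $x\in X$. In particular, the new cycle measure satisfies $\dist(\nu',\nu)\le\delta$.
\item[(b)] More than the fraction $1-\delta$ of the points $x$ of the new cycle start regular segments of length $p$ with $\dist(E_p(x),\nu)<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a block $L^k$ that starts in $(c,c+2w]$. During its turn number $i$, the orbit has the same slopes as the old cycle. It stays within $K(\theta^i+|v'-v|)$ of that cycle, where $K$ depends only on $v$. Hence any initial part of the block, of length $n$, satisfies
\[
n\dist(E_n,\nu)\le K_1+K|v'-v|\,n,\qquad K_1=\frac{Kp}{1-\theta}+2p .
\]

A point $x\in X$ with $\psi_x\ne\frac12$ makes at most $m_0$ preliminary steps. After that it runs through blocks $L^k$ separated by the branches $A,F,B$. The total length $m_1$ of these three branches does not depend on $k$. At most $n/(kp)$ blocks are completed by time $n$, so
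\[
\dist(E_n(x),\nu)\le\frac{2m_0+K_1}{n}+K|v'-v|+\frac{2m_1+K_1}{kp}.
\]
Take $n_*>3(2m_0+K_1)/\delta$, which depends only on $v$, $X$ and $\delta$. The other two terms are below $\delta/3$ for small perturbations and large $k$. Since $E_n(x)\to\nu'$, this proves (a).

For (b), take the points of the new cycle in the turns $i$ with $\sqrt k\le i\le k-2$. They satisfy $\dist(E_p,\nu)\le K(\theta^{\sqrt k}+|v'-v|)$. Their share of the period $p'=kp+m_1$ tends to $1$.
\end{proof}

\section{Chaotisation mechanism}

Distances between typical nearby orbits contract strongly in each block $L^k$. Their phases behave differently: by \eqref{sx}, the passage from one collision to the next acts on phases almost as a tent map. This is the source of mixing.

\begin{lemma}\label{L7}
(a) If $O$ is spreading at $v$, then $v'$ can be chosen so that the new cycle meets $O$.

(b) For large $k$, one of two cases occurs. Either $M$ is marked at $v'$ and its width has grown by a factor of at least $3/2$, or an interior point of $M$ reaches $t'$ by a regular segment. In the second case, the interior of $M$ is spreading at every collision at $c$ close enough to $v'$.
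\end{lemma}

\begin{proof}
(a) Some $x_0\in O$ reaches $t'$ regularly. Use this point in Lemma \ref{L4} when redirecting $c^-$. The new cycle enters the branch $A$ at distance $\varepsilon\kappa$ from $c$, so it meets $O$ for large $k$.

(b) By \eqref{open}, $\psi_x\ne\frac12$ at the ends of $M$. Suppose that $\psi_x\neq\frac12$ on all of $M$. Then $\theta'<s_x<1$ on $M$, so $M$ is marked, and its new phase is
\[
\varphi'(x)=\frac{|1-2\psi_x|}{(1-2\kappa)(1-\theta')}.
\]
The range of $\psi_x$ on $M$ has length $w/(w+0.99\eta)$ times the old width. This factor exceeds $4/5$, so the width grows by more than $8/5$.

Otherwise $\psi_x=\frac12$ at an interior point of $M$, and this point reaches $t'$ regularly. Such a point persists for nearby parameters. At a collision at $c$, the point $t'$ reaches $q$ by (C3). So a subinterval of $M$ is mapped regularly onto a one-sided neighbourhood of $q$, and this neighbourhood contains some $q_m$.
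\end{proof}

\section{Transition to chaos}

\begin{proof}[Proof of Theorem \ref{T2}]
Starting from $v_0$, we construct collisions $v_j$, alternately at $c_0$ and $c_1$, with increasing periods $p_j$ and cycle measures $\nu_j$. We also construct closed neighbourhoods $\mathcal V_j$ of $v_j$ and $\mathcal N_j$ of $\nu_j$. Each lies in the interior of its predecessor, and their diameters tend to zero.

Once $v_j$ is known, the choices are made in this order.
\begin{enumerate}
\item Choose $\mathcal N_j$. Then choose $\delta_j<2^{-j}$ so that the closed $\delta_j$-ball about $\nu_j$ lies in its interior.
\item Choose $X$ with $|X|>1-\delta_j$, containing the marked interval currently being treated (see (e) below). Choose $n_j>n_{j-1}$ at least as large as the $n_*$ given by Lemma \ref{L6} for $\delta_j$.
\item Choose $\mathcal V_j$. Then obtain $v_{j+1}$ in its interior from Lemmas \ref{L5}--\ref{L7}.
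\end{enumerate}
This order is possible because $n_*$ does not depend on how small the perturbation is. Any open condition satisfied by $v_j$ or $\nu_j$ can be imposed on all of $\mathcal V_j$ or $\mathcal N_j$. It then holds for the limits $v_\infty$ and $\nu_\infty$. We impose the following conditions, in which masses refer to the projection to $I$.

(a) The set $\mathcal V_0$ lies within $\delta$ of $v_0$. On $\mathcal N_0$ the mean of the second coordinate is less than $-\log10+\delta$. For $\nu_0$ this mean equals $-\log 10$.

(b) For $j\ge1$, the inequalities
\[
\dist(E_n(x),\nu_{j-1})<\delta_{j-1},\qquad n_{j-1}\le n\le n_j,
\]
hold on a set of Lebesgue measure greater than $1-\delta_{j-1}$. This is true at $v_j$ by Lemma \ref{L6}(a). It is an open condition, because the set can be taken compact and made of points whose orbits are regular up to time $n_j$.

(c) For $j\ge1$, let $G_j$ be a small open neighbourhood of the cycle points given by Lemma \ref{L6}(b), with $|G_j|<2^{-j}$. We require $\dist(E_{p_{j-1}}(x),\nu_{j-1})<\delta_{j-1}$ for all $x\in G_j$ and all parameters in $\mathcal V_j$. We also require every measure in $\mathcal N_j$ to give $G_j$ mass greater than $1-\delta_{j-1}$.

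(d) Cover $I$ by finitely many closed intervals, each containing at most one of the $p_j$ distinct cycle points. Every measure in $\mathcal N_j$ must give each of them mass less than $2/p_j$.

(e) The open intervals with rational ends are treated one after another. In the current interval $O$ choose a marked interval $M$, and apply Lemma \ref{L7}(b) to it at successive stages. Its width cannot exceed $1$, so the second case occurs after finitely many stages. One stage later $O$ is spreading. One further stage, with Lemma \ref{L7}(a), makes the cycle meet $O$. From then on we require that $O$ be spreading and have positive mass, and we pass to the next interval.

Let $f$ be the mapping with parameter $v_\infty$, and let $\mu$ be the projection of $\nu_\infty$ to $I$. By (e), every open interval is spreading, which is (i), and $\mu$ has full support. By (d), $\mu$ has no atoms. By (c), $\mu(G_j)\to1$ while $|G_j|\to0$, so $\mu$ is singular.

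By (b) and the Borel--Cantelli lemma, $E_n(x)\to\nu_\infty$ for Lebesgue almost every $x$. The first coordinate gives \eqref{basin}. The second shows that the Lyapunov exponent exists and equals a constant $\chi$. By (a), $\chi<-\log10+\delta$.

The measure $\mu$ is a limit of time averages and $f$ is continuous $\mu$-almost everywhere, so $\mu$ is invariant. By Birkhoff's theorem, $E_n(x)$ converges for $\mu$-almost every $x$. By (c), $E_{p_j}(x)\to\nu_\infty$ in $\mu$-probability, so the limit is $\nu_\infty$ almost surely. Hence $\mu$ is ergodic and $\int\log|f'|\,d\mu=\chi$. This proves (ii) and (iii).

Finally, at each stage we may choose between two values of $k$ and give the resulting parameters disjoint neighbourhoods. This yields uncountably many limits.
\end{proof}

\section{Summary}

A put-out bifurcation can pass the contraction of a stable cycle to a much longer cycle on another break, and this can be repeated indefinitely. Along the cascade the time averages converge and the Lyapunov exponent stays negative. At the same time, the phases of orbits are stretched and folded at each step. In the limit no stable cycle or wandering interval remains. The mapping is topologically mixing and almost every orbit is dense, while the exponent is as close as we wish to the logarithm of the smallest absolute slope. For mappings with discontinuities, a negative exponent almost everywhere therefore does not imply regular motion.

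The number of coexisting statistical regimes, on the other hand, is always finite. A piecewise linear mapping with $N$ laps, $\tau$ turning points and nonzero slopes has at most $2N-2-\tau$ physical measures.

The cascade uses two breaks and specially chosen parameters. We do not claim that it occurs with one break, or on a parameter set of positive measure. The best constant in Theorem \ref{T1} for $N\ge3$ is not determined here.

\end{document}
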